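\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Lin}{\mathcal{L}}

\title{Instability of Relative Equilibria with One Strong Vortex and $N$ Weak Vortices of Opposite Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar point vortices of which one has circulation $1$ and the other $N$ have small negative circulations. We prove that there is an absolute constant $\varepsilon_0>0$ such that, if $N\geq 4$ and the weak circulations lie in $[-\varepsilon_0,0)$, then the linearization at every relative equilibrium has a positive real eigenvalue. The weak circulations need not be equal or comparable, and their sum may be arbitrarily large in absolute value. No assumption of nondegeneracy, separation or symmetry is made. This confirms a hypothesis of Barry, Hall and Wayne, and extends it from the limit of vanishing circulation to a range independent of $N$. The statement is false for $N=3$, and for each $N$ it is false with $\varepsilon_0>1$. We also give an explicit range of instability for equal weak circulations, and show that for arbitrary fixed ratios there are at least $N-3$ unstable directions near the limit.
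\end{abstract}

\section{Introduction}

The motion of $n$ point vortices in the plane is a classical model for concentrated vorticity in an ideal fluid. Its simplest solutions are the \textit{relative equilibria}, which rotate or translate without change of shape. See \cite{Newton} for background. When all circulations have the same sign, Roberts \cite{R13} showed that the linearly stable ones are the nondegenerate minima of the energy at fixed angular impulse. For mixed signs, Hu, Portaluri and Xing \cite{HPX} related spectral stability to the Morse index, but this does not decide whether a stable configuration exists.

This paper concerns one strong vortex of circulation $1$ together with $N$ weak vortices. Barry, Hall and Wayne \cite{BHW}, adapting work of Moeckel \cite{Moeckel} in celestial mechanics, treated equal weak circulations $\varepsilon\to0$. They showed that if the vortices stay bounded and apart, the limiting configuration is a critical point of a potential $V$ on a circle. Their main theorem says that near a nondegenerate critical point, and for $|\varepsilon|$ sufficiently small, linear stability holds exactly at minima of $V$ when $\varepsilon>0$ and exactly at maxima when $\varepsilon<0$. For $4\leq N\leq100$ they found no maxima numerically. This led them to the hypothesis that opposite signs admit no stable relative equilibria. Barry and Hoyer-Leitzel \cite{BH} extended the stability criterion to unequal weak circulations, again assuming separation and nondegeneracy, and symmetric configurations with $N=4$ were examined in \cite{HL}. In both versions of the criterion the admissible size of $\varepsilon$ is unspecified and depends on $N$ and on the critical point. Beyond this limit, stability has been determined for special shapes, such as the centered polygon \cite{CS} and certain collinear configurations of four vortices \cite{MR}.

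We prove the hypothesis in a uniform form. There is an absolute constant $\varepsilon_0>0$ such that, for all $N\geq4$ and all weak circulations in $[-\varepsilon_0,0)$, every relative equilibrium is linearly unstable (Theorem \ref{thm:main}). The bound is imposed on each weak vortex separately. The weak vortices together may therefore overwhelm the strong one, and the result covers configurations that lie nowhere near a circle and rotate in either direction. It is optimal up to the value of $\varepsilon_0$, which we do not determine.

Section \ref{sec:re} sets up the equations and derives several identities. Section \ref{sec:ls} gives consequences of stability and reduces the main theorem to two propositions, according to the size of the total weak circulation $M$. In Section \ref{sec:small} we take $M$ small and show that in a stable configuration any two weak vortices are essentially at least a right angle apart. In Section \ref{sec:large} we exclude the remaining values of $M$ by a density bound and an argument from complex analysis. Section \ref{sec:further} contains an explicit range for equal circulations, a count of unstable directions, and a stable example.

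\section{Relative Equilibria}\label{sec:re}

Let $z_0,\dots,z_N\in\mathbb{C}$ be distinct and write $z_{jk}=z_j-z_k$, $r_{jk}=|z_{jk}|$. The equations of motion are $\dot z_j=i\sum_{l\neq j}\Gamma_l/\bar z_{jl}$. Throughout the paper
\[
\Gamma_0=\kappa>0,\qquad \Gamma_j=-m_j<0\quad(1\leq j\leq N),
\]
and we set $M=\sum m_j$, $m_*=\max m_j$ and $\Gamma=\kappa-M$.

\begin{definition}
A configuration is a \textup{relative equilibrium} if, for some $\omega\in\mathbb{R}$ and $q\in\mathbb{C}$,
\begin{equation}\label{eq:re}
\sum_{l\neq j}\frac{\Gamma_l}{z_{jl}}=\omega\bar z_j+q,\qquad j=0,\dots,N.
\end{equation}
\end{definition}

Such a configuration rotates with angular velocity $\omega$ if $\omega\neq0$, and translates or is at rest if $\omega=0$. We put the strong vortex at $z_0=0$ and write $r_j=|z_j|$, $s_j=r_j^2$ and $p=\sum m_jz_j$. Sums weighted by the $m_l$ run over weak vortices, and terms with a zero denominator are omitted. Then (\ref{eq:re}) reads
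\begin{equation}\label{eq:F}
q=\sum_l\frac{m_l}{z_l},\qquad F_j:=\sum_l\frac{m_l}{z_{jl}}=\frac{\kappa}{z_j}-\omega\bar z_j-q .
\end{equation}

\begin{lemma}\label{lem:basic}
Every relative equilibrium satisfies
\begin{gather}
\Gamma q=\omega\bar p,\qquad \omega\sum m_js_j+qp=\kappa M-\sum_{j<k}m_jm_k,\label{eq:virial}\\
\sum_{l\neq j,k}\frac{\Gamma_l}{z_{jl}z_{kl}}=\frac{\Gamma_j+\Gamma_k-\omega r_{jk}^2}{z_{jk}^2},\qquad 0\leq j<k\leq N.\label{eq:pair}
\end{gather}
If $\Gamma>0$, then $\omega>0$ and $qp\geq0$.
\end{lemma}

\begin{proof}
For (\ref{eq:virial}), multiply (\ref{eq:re}) by $\Gamma_j$ or by $\Gamma_jz_j$ and sum. For (\ref{eq:pair}), subtract the $k$th equation from the $j$th and divide by $z_{jk}$. If $\Gamma>0$, then $qp=\omega|p|^2/\Gamma$ and the right side of the second identity in (\ref{eq:virial}) is positive. The last claim follows.
\end{proof}

For weak vortices $j\neq k$ define
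\begin{gather*}
c_{jk}=\frac{z_j+z_k}{2z_{jk}},\qquad w_{jk}=-\frac{z_jz_k}{z_{jk}^2}=\frac14-c_{jk}^2,\\
f_j=\sum_lm_lc_{jl},\qquad W_j=\sum_lm_lw_{jl}.
\end{gather*}
On the unit circle $w_{jk}=r_{jk}^{-2}$. Since $c_{jl}=z_j/z_{jl}-\frac12$, a relative equilibrium has
\begin{equation}\label{eq:f}
f_j=\kappa-\tfrac12(M-m_j)-\omega s_j-qz_j,\qquad \Rea f_j=\frac12\sum_lm_l\frac{s_j-s_l}{r_{jl}^2}.
\end{equation}
The next identity is a weighted relative of those known for zeros of classical polynomials and for Calogero systems \cite{ABCOP}.

\begin{lemma}\label{lem:three}
For any configuration and any weak vortices $j\neq k$,
\begin{equation}\label{eq:three}
W_j+W_k=(m_j+m_k)\left(3w_{jk}-\tfrac12\right)+\sum_{l\neq j,k}m_l\frac{w_{jl}w_{kl}}{w_{jk}}+2c_{jk}(f_j-f_k).
\end{equation}
\end{lemma}

\begin{proof}
For distinct $j,k,l$ one checks directly that
\begin{equation}\label{eq:add}
c_{jk}(c_{jl}-c_{kl})+c_{jl}c_{kl}=\tfrac14,\qquad (c_{jl}-c_{kl})^2=-\frac{w_{jl}w_{kl}}{w_{jk}}.
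\end{equation}
Hence $w_{jl}+w_{kl}=w_{jl}w_{kl}/w_{jk}+2c_{jk}(c_{jl}-c_{kl})$. Multiply by $m_l$, sum over $l\neq j,k$, and use $\sum_{l\neq j,k}m_l(c_{jl}-c_{kl})=f_j-f_k-(m_j+m_k)c_{jk}$.
\end{proof}

\section{Linear Stability}\label{sec:ls}

In the frame moving with a relative equilibrium, the linearized equations for $v\in\mathbb{C}^{N+1}$ are
\[
\dot v=\Lin v:=-i(\omega v+Tv),\qquad Tv=\overline{Av},\qquad (Av)_j=\sum_{l\neq j}\Gamma_l\frac{v_j-v_l}{z_{jl}^2}.
\]
The map $T$ anticommutes with $i$, a fact exploited in \cite{R13}. Therefore $\Lin^2=T^2-\omega^2$, where $T^2=\bar AA$ is complex linear. The real linear map $\Lin$ is Hamiltonian, so its eigenvalues come in pairs $\pm\lambda$. A positive real eigenvalue, which we simply call a \textit{positive eigenvalue}, rules out spectral and linear stability however the trivial eigenvalues $0$, $\pm i\omega$ are treated. Rescaling the positions or the circulations by a positive factor does not affect its existence.

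Let $\one=(1,\dots,1)$, so that $A\one=0$, and introduce the forms
\[
[v,u]=-\sum_{j=0}^N\Gamma_jv_j\bar u_j,\qquad Q(v,u)=[u,Tv]=-\sum_{j<k}\Gamma_j\Gamma_k\frac{(v_j-v_k)(u_j-u_k)}{z_{jk}^2}.
\]
The first is Hermitian with exactly one negative square. The second is symmetric, and so $[T^2v,u]=[Av,Au]$. When $\Gamma>0$ we also write
\[
\|v\|^2=[v,v]+|[v,\one]|^2/\Gamma.
\]
Let $B$ be the $N\times N$ matrix, indexed by the weak vortices, with $B_{jj}=A_{jj}$ and $B_{jl}=\sqrt{m_jm_l}/z_{jl}^2$ for $l\neq j$. From $z_j^2/z_{jl}^2=z_j/z_{jl}-w_{jl}$ and (\ref{eq:F}) we get
\begin{equation}\label{eq:diag}
z_j^2A_{jj}=\omega s_j+qz_j+W_j,\qquad 1\leq j\leq N.
\end{equation}
The following lemma is in the spirit of the index relations of \cite{R13,HPX}, but allows degenerate equilibria.

\begin{lemma}\label{lem:stab}
(a) If $\Lin$ has no positive eigenvalue, then $B$ has at most two singular values greater than $|\omega|$.

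(b) If $\Gamma>0$ and $\Rea Q(v,v)>\omega\|v\|^2$ for all nonzero $v$ in a real subspace of dimension $k$, then $\Lin$ has at least $k$ positive eigenvalues, counted with multiplicity.

(c) If $\Gamma>0$ and $\Lin$ has no positive eigenvalue, then $[Av,Av]\leq\omega^2\|v\|^2$ for all $v$, and $|A_{jj}|\leq\omega(1+m_j/\Gamma)$ for $1\leq j\leq N$.
\end{lemma}

\begin{proof}
(a) By assumption $T^2$ has no real eigenvalue $t>\omega^2$. So the Hermitian form $[Av,Av]-t[v,v]$ is nondegenerate for all $t>\omega^2$, and its signature does not depend on $t$. Letting $t\to\infty$ shows that it has exactly one positive square. If $B$ had three singular values above $|\omega|$, there would be a $t>\omega^2$ and a three-dimensional space of vectors with $v_0=0$ on which $\sum m_j|(Av)_j|^2-t\sum m_j|v_j|^2$ is positive definite. Imposing $(Av)_0=0$ would give two positive squares.

(b), (c) Since $[\one,\one]=-\Gamma<0$, the form $[\cdot,\cdot]$ is positive definite on the orthogonal complement of $\one$, and $\|v\|$ is the length of the projection of $v$ to this complement. The complement is invariant under $T$, which is symmetric there for $\Rea[\cdot,\cdot]$ and has quadratic form $\Rea Q(v,v)$. If $Tv=\sigma v$, then $T(iv)=-\sigma iv$, and $\Lin$ has eigenvalues $\pm\sqrt{\sigma^2-\omega^2}$ on the plane spanned by $v$ and $iv$. The min-max principle gives (b). In case (c), $T$ has norm at most $\omega$ on the complement. This gives the first inequality and $|Q(v,v)|\leq\omega\|v\|^2$, which we apply to the $j$th coordinate vector.
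\end{proof}

We now state the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_0>0$ with the following property. If $N\geq4$ and $0<m_j\leq\varepsilon_0\kappa$ for $j=1,\dots,N$, then the linearization at every relative equilibrium of the circulations $(\kappa,-m_1,\dots,-m_N)$ has a positive eigenvalue.
\end{theorem}

It is a consequence of two propositions, proved in the next two sections.

\begin{proposition}\label{prop:small}
There is an absolute constant $C_0$ such that, if $\kappa\geq C_0M$ and some relative equilibrium has no positive eigenvalue, then $N\leq3$.
\end{proposition}

\begin{proposition}\label{prop:large}
Consider a sequence of relative equilibria with no positive eigenvalue, along which $N$ and the circulations may vary. If $\kappa/m_*\to\infty$, then $\kappa/M\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
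If no $\varepsilon_0$ works, there is a sequence as in Proposition \ref{prop:large} with $N\geq4$ and $\kappa/m_*\to\infty$. Eventually $\kappa\geq C_0M$, contrary to Proposition \ref{prop:small}.
\end{proof}

\begin{remark}
The condition $N\geq4$ is necessary. For $N=3$ and small equal $m_j$ the centered triangle is linearly stable \cite[Section 4.2]{BHW}.
\end{remark}

From here on, $C$ and the constants implied by $\Oh$ are absolute. In particular they do not depend on $N$ or on the ratios of the $m_j$.

\section{Results for Small $M$}\label{sec:small}

In this section $\kappa/M$ exceeds a large absolute constant. Since $\omega>0$ by Lemma \ref{lem:basic}, we may rescale so that
\begin{equation}\label{eq:norm}
M=1,\qquad \omega=\Gamma=\kappa-1,\qquad\text{and hence}\qquad q=\bar p.
\end{equation}

\subsection{Geometry of the Ring}

The first lemma does not use stability.

\begin{lemma}\label{lem:circle}
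We have $s_j=1+\Oh(1/\kappa)$, $q=\Oh(1)$ and $F_j=\Oh(1)$.
\end{lemma}

\begin{proof}
Let $R=\max r_j$, so that $|q|\leq R$. By (\ref{eq:f}), $\Rea f_j\geq0$ at an outermost vortex, which gives $\omega R^2\leq\kappa+R^2$. At an innermost vortex $\Rea f_j\leq0$, which gives $\omega s_j\geq\kappa-\frac12-R^2$. The bound on $F_j$ now follows from (\ref{eq:F}).
\end{proof}

In the rest of the section we assume that there is no positive eigenvalue.

\begin{lemma}\label{lem:pack}
For all weak vortices $k\neq l$ we have $m_l\leq Cr_{kl}^2$. Moreover, for $\rho>0$,
\begin{equation}\label{eq:pack}
\sum_{0<r_{kl}\leq\rho}\frac{m_l}{r_{kl}}\leq C\rho,\qquad \sum_{r_{kl}>\rho}\frac{m_l}{r_{kl}^3}\leq\frac C\rho.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau^2=\max_k\sum_lm_l^2/r_{kl}^4$ and $e_j=-\Rea f_j$. For a function $g$ on the weak vortices let $(\Delta g)_j=\sum_lm_l(g_j-g_l)/r_{jl}^2$. Then $\Delta z=\bar F$, and (\ref{eq:f}) says that
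\[
e_j=\omega s_j-\kappa+\tfrac12(1-m_j)+\Rea(qz_j),\qquad \Delta s=-2e.
\]
Thus $\Delta e+2\omega e=-\frac12\Delta m+\Oh(1)$. By the Cauchy--Schwarz inequality, $-(\Delta m)_j\leq\sum_lm_l^2/r_{jl}^2\leq\tau$. At a maximum of $e$ we have $\Delta e\geq0$, and so
\begin{equation}\label{eq:emax}
\omega\max e_j\leq\tau/4+C.
\end{equation}

Fix a weak vortex $k$ and let $v_k=0$ and $v_j=1/z_{jk}$ for all other $j$, including $j=0$. By (\ref{eq:re}) and (\ref{eq:pair}), $[v,\one]=\omega\bar z_k+q$ and
\[
(Av)_j=\frac{\Gamma_j+2\Gamma_k-\omega r_{jk}^2}{z_{jk}^3}\quad(j\neq k),\qquad (Av)_k=\frac{\kappa}{z_k^3}+\sum_l\frac{m_l}{z_{lk}^3}.
\]
Lemma \ref{lem:stab}(c) gives
\[
[Av,Av]-\omega^2[v,v]\leq\omega|\omega\bar z_k+q|^2=\omega^2\bigl(\omega s_k+2\Rea(qz_k)\bigr)+\Oh(\kappa).
\]
On the left, each weak vortex $l\neq k$ contributes at least $2\omega m_l(m_l+2m_k)/r_{kl}^4$. The strong vortex contributes $\kappa\omega^2/s_k+\Oh(\kappa)$. Since $3r^{-3}\leq4r^{-4}+3$, the vortex $k$ contributes
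\[
m_k|(Av)_k|^2\geq m_k\omega^2-3\omega m_k\sum_l\frac{m_l}{r_{kl}^3}-C\kappa\geq m_k\omega^2-4\omega m_k\sum_l\frac{m_l}{r_{kl}^4}-C\kappa.
\]
Lemma \ref{lem:circle} gives $\kappa/s_k=2\kappa-1-\omega s_k+\Oh(1/\kappa)$. Altogether,
\[
2\omega\sum_l\frac{m_l^2}{r_{kl}^4}\leq\omega^2\Bigl(\omega s_k+2\Rea(qz_k)-\frac{\kappa}{s_k}-m_k\Bigr)+C\kappa=2\omega^2e_k+\Oh(\kappa).
\]
With (\ref{eq:emax}) this yields $\tau^2\leq\tau/4+C$. Hence $\tau\leq C$, which is the first claim.

For a small absolute $a>0$, the discs of radius $a\sqrt{m_l}$ about the $z_l$ are therefore disjoint. Those with $0<r_{kl}\leq\rho$ lie within $2\rho$ of $z_k$. Comparing areas gives $\sum_{0<r_{kl}\leq\rho}m_l\leq C\rho^2$, and (\ref{eq:pack}) follows by summing over dyadic annuli.
\end{proof}

The next lemma says that, at every scale, the chords point in nearly the same directions as those of the unit circle.

\begin{lemma}\label{lem:chord}
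For all weak vortices $j\neq k$,
\[
r_{jk}^2w_{jk}=1+\Oh(1/\kappa),\qquad s_j-s_k=\Oh(r_{jk}/\kappa).
\]
\end{lemma}

\begin{proof}
Multiplying (\ref{eq:pair}) by $z_jz_k$ gives
\[
(\omega r_{jk}^2+m_j+m_k)w_{jk}=\kappa-\sum_{l\neq j,k}m_l\frac{z_jz_k}{z_{jl}z_{kl}}.
\]
By Lemma \ref{lem:pack}, $(m_j+m_k)w_{jk}=\Oh(1)$. If $r_{kl}\leq2r_{jk}$, then $r_{jl}$ and $r_{kl}$ are at most $3r_{jk}$ and one of them is at least $r_{jk}/2$. By (\ref{eq:pack}) these terms sum to $\Oh(1)$. If $r_{kl}>2r_{jk}$, then
\[
-\frac{z_jz_k}{z_{jl}z_{kl}}=w_{kl}+\Oh\Bigl(\frac1{r_{kl}}+\frac{r_{jk}}{r_{kl}^3}\Bigr),
\]
and the errors again sum to $\Oh(1)$. Therefore
\begin{equation}\label{eq:scale}
\omega r_{jk}^2w_{jk}=\kappa+X+\Oh(1),\qquad X=\sum_{r_{kl}>2r_{jk}}m_lw_{kl}.
\end{equation}
Since $r_{jk}^2|w_{jk}|=r_jr_k=1+\Oh(1/\kappa)$, it follows that $|\kappa+X|=\kappa+\Oh(1)$.

We show that $\Rea w_{jk}\geq|w_{jk}|/2$ by induction over the pairs, in order of decreasing distance. If this holds for all longer chords, then
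\[
|X|\leq2\Rea X\leq2(|\kappa+X|-\kappa)\leq C.
\]
So (\ref{eq:scale}) gives $r_{jk}^2w_{jk}=1+\Oh(1/\kappa)$, with a constant that is the same at every step. For large $\kappa$ this closes the induction and proves the first claim.

For the second, use the algebraic identity
\begin{equation}\label{eq:alg}
s_j+s_k-2c_{jk}(s_j-s_k)=2r_{jk}^2w_{jk}.
\end{equation}
It shows that $c_{jk}(s_j-s_k)=\Oh(1/\kappa)$. If $r_{jk}\leq1$, then $|c_{jk}|\geq1/(4r_{jk})$ and we are done. If $r_{jk}>1$, Lemma \ref{lem:circle} suffices.
\end{proof}

\subsection{The Right Angle Obstruction}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Fix weak vortices $j\neq k$ and write $r=r_{jk}$ and $\sigma=m_j+m_k$. Combining (\ref{eq:diag}), (\ref{eq:three}), (\ref{eq:f}) and (\ref{eq:alg}), the terms containing $q$ cancel and we find
\[
z_j^2A_{jj}+z_k^2A_{kk}=2\omega r^2w_{jk}+\sigma\left(3w_{jk}-\tfrac12\right)+(m_j-m_k)c_{jk}+\sum_{l\neq j,k}m_l\frac{w_{jl}w_{kl}}{w_{jk}}.
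\]
Multiply by $\gamma=\bar w_{jk}/|w_{jk}|=1+\Oh(1/\kappa)$ and take real parts. By Lemma \ref{lem:stab}(c), the left side becomes at most $\omega(s_j+s_k)+\sigma(1+C/\kappa)$. On the right we apply Lemma \ref{lem:chord}. The first term becomes
\[
2\omega r_jr_k=\omega(s_j+s_k)-\omega(r_j-r_k)^2=\omega(s_j+s_k)+\Oh(r^2/\kappa).
\]
Next, $\Rea c_{jk}=(s_j-s_k)/(2r^2)$ and $|c_{jk}|\leq C/r$, so $\Rea(\gamma c_{jk})=\Oh(1/(\kappa r))$. Finally, all distances are at most $2+\Oh(1/\kappa)$, so $\Rea(\gamma w_{jl}w_{kl}/w_{jk})\geq r^2/17$. We split the error $\Oh(r^2/\kappa)$ into parts proportional to $\sigma$ and to $1-\sigma$, and obtain
\begin{equation}\label{eq:angle}
\sigma\Bigl(\frac{3-C/\kappa}{r^2}-\frac32\Bigr)+(1-\sigma)\frac{r^2}{20}\leq0.
\end{equation}
Since $0<\sigma\leq1$, this forces $r_{jk}^2\geq2-\Oh(1/\kappa)$ for every pair.

Suppose $N\geq4$. The angular gaps between consecutive weak vortices are at least $\pi/2-\Oh(1/\kappa)$. Hence $N=4$ and every gap is $\pi/2+\Oh(1/\kappa)$. Some adjacent pair has $\sigma\leq\frac12$. For this pair the left side of (\ref{eq:angle}) is at least $\frac1{20}-\Oh(1/\kappa)$, a contradiction.
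\end{proof}

\section{Results for Large $M$}\label{sec:large}

We now drop the normalization (\ref{eq:norm}). Let $\mu=\sum m_j\delta_{z_j}$, and let $D(x,\rho)$ be the closed disc of radius $\rho$ about $x$. Stability enters this section only through Lemma \ref{lem:stab}(a) and the following density bound.

\subsection{A Density Bound}

\begin{lemma}\label{lem:mass}
Let $\Omega>0$, and let $B$ be any matrix with off-diagonal entries $\sqrt{m_jm_l}/z_{jl}^2$ and at most two singular values greater than $\Omega$. Then
\[
\mu(D(x,\rho))\leq7m_*+C\Omega\rho^2\qquad\text{for all }x\text{ and }\rho>0.
\]
\end{lemma}

\begin{proof}
By scaling the positions we may take $\Omega=1$. We first claim that $D(x,\rho)$ contains at most seven vortices with $m_j>4\rho^2$. The principal submatrix of $B$ belonging to the vortices in the disc can be written as $B'+B''$, with $B'$ of norm at most $1$ and $B''$ of rank at most $2$. Let $Z=\operatorname{diag}(z_j-x)$. The double commutator of $Z$ with the submatrix is the rank one matrix $(\sqrt{m_jm_l})$ minus $\operatorname{diag}(m_j)$. The double commutator with $B'$ has norm at most $4\rho^2$, and that with $B''$ has rank at most $6$. So $\operatorname{diag}(m_j)$ is within $4\rho^2$ of a matrix of rank at most $7$, which proves the claim.

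It remains to bound the finite quantity
\[
\Theta=\sup_{x,\rho}\ \rho^{-2}\sum\{m_j: z_j\in D(x,\rho),\ m_j\leq4\rho^2\}
\]
by an absolute constant. Suppose that $\Theta\to\infty$ along a sequence of configurations. In each, choose a disc that attains at least $\Theta/2$. Neither $\Theta$ nor the entries of $B$ change under $z\mapsto(z-x)/\rho$, $m\mapsto m/\rho^2$, so we may assume that this is the unit disc. Let
\[
I=\{j:|z_j|\leq1,\ m_j\leq4\},\qquad \nu=\Theta^{-1}\sum_{j\in I}m_j\delta_{z_j}.
\]
The mass of $\nu$ lies in $[\frac12,1]$, and by the claim $\nu(D(x,\rho))\leq\rho^2+28/\Theta$ for every disc. So a subsequence converges weakly to a nonzero measure $\nu_\infty$ without atoms.

Choose distinct points $a_1,a_2,a_3$ in the support of $\nu_\infty$. The functions $(z-a_i)^{-2}$ are linearly independent on any infinite set, so there are further points $b_1,b_2,b_3$ in the support with $\det((b_k-a_i)^{-2})\neq0$. Take continuous functions $\varphi_i,\psi_k\geq0$ of $\nu_\infty$-integral one, supported in small disjoint neighborhoods of $a_i$ and $b_k$. If the neighborhoods are small enough, the matrix
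\[
P_{ki}=\iint\frac{\psi_k(z)\varphi_i(z')}{(z-z')^2}\,d\nu_\infty(z)\,d\nu_\infty(z')
\]
is invertible. Let $X$ and $Y$ be the $N\times3$ matrices with entries $\sqrt{m_j}\varphi_i(z_j)$ and $\sqrt{m_j}\psi_k(z_j)$ for $j\in I$, and zero for $j\notin I$. Their norms are at most a fixed multiple of $\Theta^{1/2}$, while $Y^TBX=\Theta^2(P+o(1))$. The third singular value of $B$ thus tends to infinity, a contradiction.
\end{proof}

Consider now a sequence as in Proposition \ref{prop:large}, scaled so that $m_*=1$ and $\kappa\to\infty$. If $\omega=0$, then Lemma \ref{lem:mass} holds for every $\Omega>0$, so $M\leq7$. Lemma \ref{lem:basic} then gives $\kappa\leq M\leq7$. We may therefore discard such terms and scale the positions so that $\omega=\pm1$. Then
\begin{equation}\label{eq:mass}
\mu(D(x,\rho))\leq C(1+\rho^2).
\end{equation}
Write $d_l=|z_l-x|$ for an arbitrary $x$. Summing over dyadic annuli gives, for $0<a\leq b$,
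\begin{equation}\label{eq:dyadic}
\begin{gathered}
\sum_{a\leq d_l\leq b}\frac{m_l}{d_l}\leq C\Bigl(\frac1a+b\Bigr),\qquad
\sum_{a\leq d_l\leq b}\frac{m_l}{d_l^2}\leq C\Bigl(\frac1{a^2}+\log\frac{2b}a\Bigr),\\
\sum_{d_l\geq a}\frac{m_l}{d_l^3}\leq C\Bigl(\frac1{a^3}+\frac1a\Bigr).
\end{gathered}
\end{equation}
These bounds do not exclude tight clusters of weak vortices. We remove the internal velocities of such clusters by averaging, using Lemma \ref{lem:avg} of the Appendix.

\subsection{The Hole Around the Strong Vortex}

Let $d=\min_{j\geq1}r_j$. The strain at the origin due to distant vortices is
\[
E(r)=\sum_{r_l>2r}\frac{m_l}{z_l^2}.
\]

\begin{lemma}\label{lem:hole}
For large $\kappa$ we have $d^2\geq\kappa/C\geq1$, and $|E(r_k)|\leq C$ for every weak vortex $k$.
\end{lemma}

\begin{proof}
Fix $k$ and put $r=r_k$. Average the equation $F_j+q=\kappa/z_j-\omega\bar z_j$ with the weights $\pi_j$ of Lemma \ref{lem:avg} for $\rho=r/4$. The right side is $\Oh(\kappa/r+r)$. On the left, the vortices with $r_l\leq2r$ contribute $\Oh(1/d+r)$ to $q$, by (\ref{eq:dyadic}). They contribute $\Oh(1/r+r)$ to $\sum\pi_jF_j$, by Lemma \ref{lem:avg} for those in $D(z_k,r/2)$ and by (\ref{eq:mass}) for the others. For $r_l>2r$,
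\[
\frac1{z_{jl}}+\frac1{z_l}=-\frac{z_j}{z_l^2}+\Oh\Bigl(\frac{r^2}{r_l^3}\Bigr),
\]
so these vortices contribute $-E(r)\sum\pi_jz_j+\Oh(1/r+r)$. Since $|\sum\pi_jz_j|\geq3r/4$,
\begin{equation}\label{eq:strain}
|E(r_k)|\leq C\Bigl(1+\frac{\kappa}{r_k^2}+\frac1{r_kd}\Bigr).
\end{equation}

Now let $r_1=d$. By (\ref{eq:F}),
\[
\kappa-\omega d^2=m_1+\sum_{l\neq1}m_l\Bigl(\frac{z_1}{z_{1l}}+\frac{z_1}{z_l}\Bigr).
\]
Every bracket has real part at most $\frac32$, because $r_l\geq r_1$. So, for a parameter $t\geq2$, the terms with $r_l\leq td$ have total real part at most $C(1+t^2d^2)$. The other terms sum to
\[
-z_1^2\sum_{r_l>td}\frac{m_l}{z_l^2}+\Oh(1+d^2).
\]
If this sum is not empty, let $r_k$ be the least radius exceeding $td$. By (\ref{eq:mass}) and (\ref{eq:strain}),
\[
\Bigl|\sum_{r_l>td}\frac{m_l}{z_l^2}\Bigr|\leq|E(r_k)|+\frac{\mu(D(0,2r_k))}{r_k^2}\leq C\Bigl(1+\frac{\kappa}{t^2d^2}+\frac1{d^2}\Bigr).
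\]
Hence $\kappa\leq Ct^2(1+d^2)+C\kappa/t^2$, with $C$ independent of $t$. Fixing $t$ large proves the first claim, and (\ref{eq:strain}) gives the second.
\end{proof}

\subsection{The Two Directions of Rotation}

\begin{proof}[Proof of Proposition \ref{prop:large}]
We show first that $\omega=-1$ is impossible for large $\kappa$. Let $G(z)=\sum m_l/(z-z_l)$ and
\[
h(z)=z(G(z)+q)=z^2\sum_l\frac{m_l}{z_l(z-z_l)}.
\]
This rational function has simple poles at the weak vortices, and $h(z)=qz+M+o(1)$ at infinity. Because the strong vortex is in equilibrium, $h$ has a zero of order at least two at the origin. Choose an open ray from $0$ in the left half plane containing no critical value of $h$. Its preimage consists of disjoint arcs, each leading from a zero to a pole. At least two of them start at the origin, and at most one ends at infinity. So there is an arc from the origin to a weak vortex on which $\Rea h\leq0$.

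Let $0<\delta<\frac1{10}$. By continuity, the arc contains a point $\alpha\neq0$ whose distance to the set of weak vortices equals $\rho:=\delta|\alpha|$. Let $z_k$ be a nearest weak vortex, and take the weights $\pi_j$ of Lemma \ref{lem:avg} for this $k$ and $\rho$. They are supported where $|z_j-\alpha|\leq2\rho$. We estimate $G(\alpha)-\sum\pi_jF_j$ in three parts.

The vortices in $D(z_k,2\rho)$ contribute $\Oh(1/\rho+\rho)$, by Lemma \ref{lem:avg}, (\ref{eq:mass}) and $|\alpha-z_l|\geq\rho$. For any other $l$ we use
\[
\frac1{\alpha-z_l}-\frac1{z_j-z_l}=\frac{z_j-\alpha}{(\alpha-z_l)(z_j-z_l)}.
\]
If $r_l\leq2r_k$, this is $\Oh(\rho/r_{kl}^2)$, and by (\ref{eq:dyadic}) these terms sum to $\Oh(1/\rho+\rho\log(1/\delta))$. If $r_l>2r_k$, it equals $(z_j-\alpha)(z_l^{-2}+\Oh(r_k/r_l^3))$, and by Lemma \ref{lem:hole} and (\ref{eq:dyadic}) these terms sum to $\Oh(\rho)$.

On the other hand, (\ref{eq:F}) with $\omega=-1$ and $|z_j-\alpha|\leq|\alpha|/5$ give
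\[
\Rea\bigl(\alpha(F_j+q)\bigr)=(\kappa+s_j)\Rea(\alpha/z_j)\geq\tfrac12(\kappa+|\alpha|^2).
\]
Therefore
\[
0\geq\Rea h(\alpha)\geq\tfrac12(\kappa+|\alpha|^2)-\frac C\delta-C\delta\log(1/\delta)\,|\alpha|^2.
\]
Fixing $\delta$ small shows that $\kappa$ is bounded by an absolute constant.

We may thus assume $\omega=1$. Let $R=\max r_j$. By Lemma \ref{lem:hole}, $R\to\infty$ and $\kappa/R^2$ is bounded. The measures $\nu=R^{-2}\sum m_j\delta_{z_j/R}$ live on the unit disc. By (\ref{eq:mass}), any subsequence has a further subsequence along which they converge weakly to a measure $\nu_\infty$ with bounded density $\varrho\geq0$, and along which $\kappa/R^2$ converges to some $\kappa_\infty$. By (\ref{eq:dyadic}), $\int_{|z|\leq\eta}d\nu/|z|\leq C(\eta+1/R)$. Consequently
\[
\frac qR=\int\frac{d\nu}z\longrightarrow q_\infty:=\int\frac{d\nu_\infty}z.
\]
For a smooth function $\varphi$ with compact support in $\mathbb{C}\setminus\{0\}$, (\ref{eq:F}) gives
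\[
\frac12\iint_{z\neq z'}\frac{\varphi(z)-\varphi(z')}{z-z'}\,d\nu(z)\,d\nu(z')=\int\varphi(z)\Bigl(\frac{\kappa}{R^2z}-\bar z-\frac qR\Bigr)d\nu(z).
\]
The kernel is bounded, and it is continuous off the diagonal, which is null for $\nu_\infty\times\nu_\infty$. So we can pass to the limit, and we obtain
\[
G_\infty(z):=\int\frac{d\nu_\infty(z')}{z-z'}=\frac{\kappa_\infty}z-\bar z-q_\infty\qquad\text{a.e.\ on }\{\varrho>0\}.
\]
The Cauchy transform $G_\infty$ belongs to $W^{1,2}_{\mathrm{loc}}$ and satisfies $\bar\partial G_\infty=\pi\varrho$ \cite[Chapter 4]{AIM}. Two Sobolev functions have equal derivatives almost everywhere on the set where they agree \cite[Lemma 7.7]{GT}. Hence $\pi\varrho=-1$ almost everywhere on $\{\varrho>0\}$, and so $\nu_\infty=0$.

It follows that $M=o(R^2)$ and $q=o(R)$. At an outermost vortex, (\ref{eq:f}) gives $\kappa\geq R^2-|q|R=(1-o(1))R^2$. Thus $M=o(\kappa)$.
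\end{proof}

\section{Further Results}\label{sec:further}

\subsection{Equal Circulations}

The constant in Theorem \ref{thm:main} comes from compactness arguments. In the setting of \cite{BHW} there is also an explicit range.

\begin{theorem}\label{thm:equal}
Let $N\geq4$, $m_1=\dots=m_N=1$ and $\kappa>N+6(N+1)/(N^2-13)$. Then every relative equilibrium has a positive eigenvalue. In particular this holds for the circulations $(1,\varepsilon,\dots,\varepsilon)$ whenever $-1/(N+10)<\varepsilon<0$.
\end{theorem}

\begin{proof}
The first identity in (\ref{eq:add}) says that $c_{jk}c_{jl}+c_{kj}c_{kl}+c_{lj}c_{lk}=\frac14$. Expanding the squares therefore gives
\[
\sum f_j^2=\frac{N(N^2-1)}{12}-\sum W_j.
\]
Since $\sum f_j=0$ and $\sum z_jf_j=(N-1)p/2$, (\ref{eq:f}) gives $\sum f_j^2=-\omega\sum s_jf_j-(N-1)qp/2$. Also $\sum s_j\Rea f_j=\frac12\sum_{j<l}(s_j-s_l)^2/r_{jl}^2\geq0$. By Lemma \ref{lem:basic}, $\omega>0$ and $qp\geq0$, so
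\[
\sum\Rea(qz_j+W_j)\geq\frac{N(N^2-1)}{12}.
\]
If there is no positive eigenvalue, then by (\ref{eq:diag}), Lemma \ref{lem:stab}(c) and (\ref{eq:virial}) the left side is at most
\[
\frac\omega\Gamma\sum s_j\leq N\Bigl(1+\frac{N+1}{2\Gamma}\Bigr).
\]
Hence $(N^2-13)(\kappa-N)\leq6(N+1)$, contrary to the hypothesis. The last statement follows because $6(N+1)/(N^2-13)\leq10$.
\end{proof}

\subsection{The Number of Unstable Directions}

For fixed weights, the limit potential of \cite{BHW,BH} is
\[
V(\theta)=-\sum_{j<k}m_jm_k\Bigl(\cos(\theta_j-\theta_k)+\tfrac12\log\bigl(2-2\cos(\theta_j-\theta_k)\bigr)\Bigr).
\]

\begin{theorem}\label{thm:count}
Fix $N\geq4$ and $m_1,\dots,m_N>0$. At every critical point of $V$, the Hessian $V_{\theta\theta}$ has at least $N-3$ positive eigenvalues. For all $\kappa$ sufficiently large, depending on the $m_j$, every relative equilibrium has at least $N-3$ positive eigenvalues.
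\end{theorem}

\begin{proof}
Put $z_j=e^{i\theta_j}$ and $q=\bar p$, so that $w_{jk}=r_{jk}^{-2}\geq\frac14$. The critical point equations are $f_j=-i\Ima(qz_j)$, and for $t\in\mathbb{R}^N$
\begin{equation}\label{eq:hess}
t^TV_{\theta\theta}t=\sum m_jt_j(Ht)_j-\Bigl|\sum m_jz_jt_j\Bigr|^2,
\end{equation}
where $H_{jj}=\Rea(qz_j)+W_j$ and $H_{jl}=-m_lw_{jl}$ for $l\neq j$. At a critical point $2c_{jk}(f_j-f_k)=-\Rea(qz_j+qz_k)$. Lemma \ref{lem:three} then gives, for $j\neq k$,
\begin{align*}
(H^2)_{jk}&=-m_kw_{jk}(H_{jj}+H_{kk})+m_k\sum_{l\neq j,k}m_lw_{jl}w_{kl}\\
&=-m_k(m_j+m_k)w_{jk}\left(3w_{jk}-\tfrac12\right)<0.
\end{align*}
(For the log-gas on a line, a similar formula for the square of the Hessian appears in \cite{AKD}.) Thus $H$ and $H^2$ both have negative off-diagonal entries, and both are symmetric for the weights $m_j$. By the Perron--Frobenius theorem, the lowest eigenvalue $\lambda_1$ of $H$ is simple and has a positive eigenvector. This is also a positive eigenvector of $H^2$, so $\lambda_1^2$ is the simple lowest eigenvalue of $H^2$. Every other eigenvalue $\lambda$ of $H$ satisfies $\lambda>\lambda_1$ and $\lambda^2>\lambda_1^2$, and is therefore positive. The last term of (\ref{eq:hess}) has rank at most two, which proves the first assertion.

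For the second, take any sequence of relative equilibria with $\kappa\to\infty$, normalized by (\ref{eq:norm}). By Lemma \ref{lem:circle}, along a subsequence the $z_j$ converge to points of the unit circle. We exclude collisions by a cluster argument of the type going back to Shub; compare \cite{R18}. If $I$ is the set of indices with a given limit $\zeta$, then
\[
\sum_{j\in I}m_j(z_j-\zeta)F_j=\sum_{j<l,\ j,l\in I}m_jm_l+o(1).
\]
The left side tends to zero because $F_j=\Oh(1)$, so $I$ is a singleton. The imaginary part of (\ref{eq:f}) now shows that the limit is a critical point of $V$. For $v_0=0$ and $v_j=z_jt_j$ with $t$ real, (\ref{eq:diag}) shows that $\Rea Q(v,v)-\omega\|v\|^2$ converges to (\ref{eq:hess}). By Lemma \ref{lem:stab}(b), there are eventually at least $N-3$ positive eigenvalues along the subsequence. Since the sequence was arbitrary, the theorem follows.
\end{proof}

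The number $N-3$ is attained by the centered regular polygon with equal weights \cite[Section 5.1]{BHW}.

\subsection{A Stable Example}

Our last result shows that Theorem \ref{thm:main} fails for $\varepsilon_0>1$, whatever the value of $N$.

\begin{theorem}\label{thm:sharp}
Let $N\geq2$, $\kappa=1$, $m_1=m\in(1,\frac32]$ and $m_2=\dots=m_N=\delta$. For all small $\delta>0$ there is a relative equilibrium whose eigenvalues all lie on the imaginary axis.
\end{theorem}

\begin{proof}
Let $L=\sum_{j<k}\Gamma_j\Gamma_k$ and $J=\sum_{j<k}\Gamma_j\Gamma_kr_{jk}^2$. Where $J<0$, the function
\[
\Phi=-\sum_{j<k}\Gamma_j\Gamma_k\log r_{jk}+\tfrac12L\log(-J)
\]
is invariant under translations, rotations and dilations. Its critical points solve (\ref{eq:re}) with $\omega=L\Gamma/J$. Fix $z_0=0$ and $z_1=1$. Up to an additive constant, and uniformly for $z_2,\dots,z_N$ in a compact set,
\[
\Phi=\delta\sum_{j\geq2}\psi(z_j)-\delta^2\sum_{2\leq j<k}\log r_{jk}+o(\delta),
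\]
where $\psi(z)=\log|z|-m\log|z-1|+\frac12(m|z-1|^2-|z|^2)$.

On the real axis, $\psi'$ is negative at $m/(m-1)$ and positive for large arguments. So $\psi$ has a real critical point $x>m/(m-1)$. Its Hessian there has eigenvalues $m-1\pm g$, where
\[
0<g=\frac m{(x-1)^2}-\frac1{x^2}<m(m-1)^2<m-1.
\]
Thus $x$ is a strict local minimum. Minimize $\Phi$ over $z_2,\dots,z_N$ in a small fixed closed disc about $x$. We have $\Phi\to+\infty$ at collisions. If some $z_j$ is on the boundary, $\Phi$ exceeds $\delta(N-1)\psi(x)$ by a fixed multiple of $\delta$. For the points $z_j=x+j\delta$ the excess is $o(\delta)$. So the minimum is interior, and it is a local minimum of $\Phi$ in all variables.

At this relative equilibrium $L$, $\Gamma$, $J$ and $\omega$ are negative. Let $\zeta$ be the configuration translated so that $[\zeta,\one]=0$. Then $T\zeta=\omega\zeta$, and $J=-\Gamma[\zeta,\zeta]$ shows that $[\zeta,\zeta]<0$. Hence $[\cdot,\cdot]$ is positive definite on the orthogonal complement of $\one$ and $\zeta$, which is invariant under $T$. For $v$ in this complement, the second derivative of $\Phi$ in the direction $v$ is
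\[
|\omega|[v,v]-\Rea Q(v,v)\geq0.
\]
Applying this also to $iv$, we see that $T$ has norm at most $|\omega|$ there. Together with $T\one=0$ and $T\zeta=\omega\zeta$, this shows that $\Lin^2=T^2-\omega^2$ has only real nonpositive eigenvalues.
\end{proof}

\section{Conclusions}

A vortex of opposite sign that is stronger than each of the others by a fixed factor destabilizes every relative equilibrium of five or more vortices. The factor depends neither on the number of weak vortices nor on their relative strengths. For opposite signs, this removes from the instability statement of \cite{BHW} the assumptions of separation, boundedness, nondegeneracy and equal circulations, together with the dependence of the threshold on $N$. It also shows that the stable alternative in their criterion never occurs for $N\geq4$.

We have not found the best constant. Our proof gives no numerical value for $\varepsilon_0$, and Theorem \ref{thm:sharp} shows only that $\varepsilon_0\leq1$. It remains open whether a stable relative equilibrium with $N\geq4$ can exist when $m_*\leq\kappa$.

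\appendix
\section{Appendix}

The averaging lemma used in Section \ref{sec:large} rests on the selection of a doubling disc, a standard device in non-homogeneous harmonic analysis \cite{NTV}.

\begin{lemma}\label{lem:avg}
Let $z_k$ be a weak vortex and $\rho>0$. There are weights $\pi_j\geq0$ with sum one, supported on the weak vortices in $D(z_k,\rho)$, such that
\[
\Bigl|\sum_j\pi_j\sum_{l\neq j,\ z_l\in D(z_k,2\rho)}\frac{m_l}{z_{jl}}\Bigr|\leq\frac{32}\rho\,\mu(D(z_k,2\rho)).
\]
\end{lemma}

\begin{proof}
Let $\rho_i=2\rho/4^i$, $D_i=D(z_k,\rho_i)$ and $\mu_i=\mu(D_i)$. Since $\mu_i=m_k$ for large $i$, there is a least $n\geq0$ with $\mu_{n+1}\geq\mu_n/16$. Then $\mu_i\leq16^{-i}\mu_0$ for $i\leq n$. Choose a function $0\leq\varphi\leq1$ that equals $1$ on $D_{n+1}$, vanishes outside $D(z_k,\rho_n/2)$ and has Lipschitz constant $4/\rho_n$. Let $\pi_j$ be proportional to $m_j\varphi(z_j)$. By antisymmetry, the vortices $z_l\in D_n$ contribute at most
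\[
\frac1{2\mu_{n+1}}\sum_{j\neq l,\ z_j,z_l\in D_n}m_jm_l\frac{|\varphi(z_j)-\varphi(z_l)|}{r_{jl}}\leq\frac{32\mu_n}{\rho_n}.
\]
For $i<n$, the vortices in $D_i\setminus D_{i+1}$ are at distance at least $\rho_i/8$ from the support of $\varphi$, so they contribute at most $8\mu_i/\rho_i$. Finally $\mu_i/\rho_i\leq4^{-i}\mu_0/(2\rho)$ for $i\leq n$, and we sum the geometric series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKD} S.~Agarwal, M.~Kulkarni and A.~Dhar. Some connections between the classical Calogero--Moser model and the log gas. arXiv:1903.09380, 2019.

\bibitem{ABCOP} S.~Ahmed, M.~Bruschi, F.~Calogero, M.~A. Olshanetsky and A.~M. Perelomov. Properties of the zeros of the classical polynomials and of the Bessel functions. \emph{Nuovo Cimento B}, 49:173--199, 1979.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

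\bibitem{BHW} A.~M. Barry, G.~R. Hall and C.~E. Wayne. Relative equilibria of the $(1+N)$-vortex problem. \emph{J. Nonlinear Sci.}, 22:63--83, 2012. Section numbers refer to arXiv:1012.1002.

\bibitem{BH} A.~M. Barry and A.~Hoyer-Leitzel. Existence, stability, and symmetry of relative equilibria with a dominant vortex. \emph{SIAM J. Appl. Dyn. Syst.}, 15:1783--1805, 2016.

\bibitem{CS} H.~E. Cabral and D.~S. Schmidt. Stability of relative equilibria in the problem of $N+1$ vortices. \emph{SIAM J. Math. Anal.}, 31:231--250, 1999/00.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{HL} A.~Hoyer-Leitzel and S.~P. Le. Symmetric relative equilibria with one dominant and four infinitesimal point vortices. arXiv:2004.08437, 2020.

\bibitem{HPX} X.~Hu, A.~Portaluri and Q.~Xing. Morse index and stability of the planar $N$-vortex problem. arXiv:1905.05297, 2019.

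\bibitem{MR} B.~Menezes and G.~E. Roberts. Existence and stability of four-vortex collinear relative equilibria with three equal vorticities. arXiv:1704.08647, 2017.

\bibitem{Moeckel} R.~Moeckel. Linear stability of relative equilibria with a dominant mass. \emph{J. Dynam. Differential Equations}, 6:37--51, 1994.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg. The $Tb$-theorem on non-homogeneous spaces. \emph{Acta Math.}, 190:151--239, 2003.

\bibitem{Newton} P.~K. Newton. \emph{The $N$-Vortex Problem: Analytical Techniques}. Springer, 2001.

\bibitem{R13} G.~E. Roberts. Stability of relative equilibria in the planar $n$-vortex problem. \emph{SIAM J. Appl. Dyn. Syst.}, 12:1114--1134, 2013.

\bibitem{R18} G.~E. Roberts. Morse theory and relative equilibria in the planar $n$-vortex problem. \emph{Arch. Ration. Mech. Anal.}, 228:209--236, 2018.

\end{thebibliography}
\end{document}
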